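# On the absence of chemistry in more than three space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anthropic case for a 3+1-dimensional spacetime dismisses $n>3$ space dimensions because hydrogen is unstable there. This leaves open whether many particles acting together, or short-distance corrections to Coulomb's law, could produce stable structures. We decide this for the many-body Schrödinger equation when the electron charge is small, with a smallness condition that is independent of the number of particles. For every $n\ge4$, matter has a state of negative energy only if a single nucleus can bind a single electron. For $n\ge5$ we also go beyond this threshold. Highly charged ions then exist, but neutral atoms do not, and every arrangement of two or more fixed nuclei has strictly more energy than the separated ions. Well below the threshold, matter disperses at a rate that is uniform in the particle number.

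## I. INTRODUCTION

Theories that allow several spacetime dimensionalities are viable if observers are confined to the one we see. Tegmark [1] argued that they are, since other choices lack predictability, complexity or stability. The stability argument must dispose of all space dimensions $n>3$. It rests on the two-body problem, and the step from there to arbitrary structures is offered in [1] only as plausible. That paper also names a possible escape, namely corrections to the potential at short distances.

Both gaps are real. Three bodies can be bound when no two of them are [2]. Moreover, once the singularity of the potential is removed, a sufficiently charged nucleus does bind electrons, and one must ask whether the resulting ions form molecules.

In this paper we prove that, for a small electron charge, collective effects bind nothing below the one-electron threshold, and that for $n\ge5$ no molecules form above it either. We first review what is known and state the result, then give the proof, and finally turn to states of positive energy.

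## II. WHAT CAN BE BOUND WHEN $n>3$?

Gauss's law gives the potential $G(x)=|x|^{2-n}$. Ehrenfest [3] found that it has no stable circular orbits for $n>3$, and the quantum atom was treated by Tangherlini [4] and later authors [5]. Hydrogen collapses for $n\ge5$. For $n=4$ it is unbound up to a critical charge and collapses above it. These results concern one nucleus.

The closest many-body results belong to other models. Teller's theorem [6] excludes molecules in Thomas–Fermi theory, but its conclusion is false for the Schrödinger equation in three dimensions. Lieb and Yau [7] proved stability of relativistic three-dimensional matter up to the one-electron critical charge, and our treatment of $n=4$ follows their strategy. Frank, Lieb, Seiringer and Thomas [8] proved absence of binding for polarons, uniformly in their number. Fermionic Hardy inequalities [9] hold in higher dimensions, but concern a single species with mutual attraction. We know of no earlier many-body no-binding theorem for the Gauss law in $n\ge4$.

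We take the range of the short-distance corrections as the unit of length. For $N$ electrons, which are fermions with $q$ spin states, and $K$ nuclei of charges $Z_k>0$ at distinct points $R_k$, the Hamiltonian is

$$H=-\sum_i\Delta_i+\alpha U,$$

$$U=\sum_{i<j}w_e(x_i-x_j)-\sum_{i,k}Z_k\,w(x_i-R_k)+\sum_{k<l}Z_kZ_l\,w_n(R_k-R_l).$$

Here $\alpha$ is the squared electron charge. The functions $w,w_e,w_n$ are bounded, radial, and equal to $G$ for $|x|\ge1$. Inside the core we assume

$$0\le w\le v,\qquad w_e\ge v,\qquad w_n\ge v,\qquad v=G*\mu*\mu, \tag{1}$$

for some radial probability measure $\mu$ on $|x|\le1/2$ with bounded potential. Thus the attraction is no stronger, and the repulsion no weaker, than between two smeared charges.

Let $E(Z)\le0$ be the infimum of the energy for one nucleus and any number $N\ge0$ of electrons. Let $g_c$ be the largest $g$ with $-\Delta-gw\ge0$. Then $E(Z)=0$ exactly when $Z\alpha\le g_c$. Hardy's inequality $-\Delta\ge(n-2)^2/4|x|^2$ shows that $g_c>0$, and its sharpness shows that $g_c=1$ for $n=4$.

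**Theorem 1.** *Let $n\ge5$ and let $g\ge g_c$ be arbitrary, or let $n=4$ and $g=1$. There are positive constants $\alpha_0,c,C$, depending only on $n,q,g$ and the core shapes, such that the following holds whenever $\alpha\le\alpha_0$ and all $Z_k\alpha\le g$.*

*(a) There are no molecules. For every $K\ge2$ and all nuclear positions,*

$$\inf_N\,\inf\operatorname{spec}H>\sum_kE(Z_k). \tag{2}$$

*If all $Z_k\alpha\ge g_c$, and $D_k$ is the distance from $R_k$ to the nearest other nucleus, then for every $N$*

$$H\ge\sum_kE(Z_k)+\frac c\alpha\sum_k(1+D_k)^{2-n}. \tag{3}$$

*(b) There are no neutral atoms. Suppose that one nucleus with $N\ge1$ electrons has an eigenvalue at or below the bottom of the spectrum for $N-1$ electrons. Then $n\ge5$, $Z\alpha\ge g_c$, and $N\le C<Z/2$.*

The right side of (2) is the energy of infinitely separated ions. Teller's conclusion is therefore exact here.

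The choice $g=g_c$ gives a sharp threshold in every $n\ge4$: **$H\ge0$ for all $N$, $K$ and $Z_k\le Z$ if and only if $Z\alpha\le g_c$.** This positivity survives if we add nuclear kinetic energies, with any masses and statistics, or increase the repulsions.

For $n=4$, $\alpha$ is scale invariant, so we may take $w=\min(1,G)$ and shrink the core to a point. For small $\alpha$, matter with the unmodified $1/r^2$ law thus has nonnegative energy right up to the charge $Z\alpha=1$ at which a single atom collapses.

Some restriction on $\alpha$ is necessary. Take $n\ge5$, $Z=1$ and $\alpha=g_c$. Hydrogen then has a normalized zero-energy state $u>0$ with $u\sim A|x|^{2-n}$, $A>0$. For two protons at a large distance $R$, use the sum of the two translates of $u$ as a trial state. By Fatou's lemma its electronic energy is at most $-\alpha R^{2-n}\,(1+A\int wu-o(1))$. This outweighs the repulsion $\alpha R^{2-n}$, so (2) fails.

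## III. WHY ARE THERE NO MOLECULES?

Electrostatics leaves a repulsion of order $\alpha^{-1}D_k^{2-n}$ per nucleus, however the electrons try to screen it. Confining an electron to the vicinity of one nucleus costs $D_k^{-2}$, which for $n\ge5$ and large $D_k$ is far more. The main task is to show that very few electrons are present where this cost is paid.

Below, $c$ and $C$ denote positive constants independent of $N$, $K$, the positions and $\alpha\le1$. We use the Lieb–Thirring inequality [10]: the negative eigenvalues of $-\Delta-Y$, $Y\ge0$, sum to at least $-C\int Y^{1+n/2}$. Equivalently, fermions of density $\rho$ have kinetic energy at least $c\int\rho^{1+2/n}$.

For part (a) it suffices to prove (3). As in [11], $H$ is affine in each $Z_k$. It is therefore a convex combination of Hamiltonians in which each charge below $g_c/\alpha$ is either deleted or raised to $g_c/\alpha$. Neither change alters $\sum E(Z_k)$. The term with no deletion has positive weight, so (2) follows.

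We thus assume $g_c\le Z_k\alpha\le g$, and use the following notation.

- $L_k=1+D_k$.
- $\delta(x)$ and $s(x)$ are the distances from $x$ to the nearest and second nearest nucleus, and $k(x)$ labels a nearest one.
- Nucleus $k$ is *isolated* if $D_k\ge12$. We then put $b_k=D_k/12$ and write $B_k^j$ for the open ball of radius $jb_k$ about $R_k$. The balls $B_k^6$ are disjoint.

### Electrostatics

**Lemma 1.** *$H\ge H^\flat+(c/\alpha)\sum_kL_k^{2-n}$, where*

$$H^\flat=\sum_i\big(-\Delta_i-V(x_i)\big)+\alpha\sum_{i<j}w^\flat(x_i,x_j),$$

$$V(x)=\alpha Z_{k(x)}\,w(x-R_{k(x)})+C(1+s(x))^{2-n}.$$

*Here $w^\flat(x,x')=(w_e(x-x')-CL_k^{2-n})_+$ if both points lie in the same $B_k^2$, and $w^\flat=0$ otherwise.*

This is a variant of the electrostatic inequalities of Onsager, Baxter [12] and Lieb–Yau [7] that retains the repulsion inside each ion.

*Proof.* Replace nucleus $k$ by a cloud $\nu_k$ of unit charge centred on it. The cloud is the uniform measure on a sphere of radius $D_k/10$ if $D_k\ge10$, and is $\mu$ otherwise. Define a cloud $\nu_i'$ for electron $i$ in the same way, with $s(x_i)$ in place of $D_k$. Write $(\nu|\nu')=\iint G(x-y)\,d\nu(x)\,d\nu'(y)$. By Newton's theorem, the interaction of any two clouds is at most $v$, evaluated at the separation of their centres.

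Suppose $l\ne k(x_i)$, and put $r=|x_i-R_l|$. Then $s(x_i)\le r$ and $D_l\le2r$. If either cloud is a sphere, then $r\ge5$ and both have radius at most $r/5$, so their interaction is $G$. Otherwise it is $v$. In both cases it is at least $w$. With $\nu=\sum Z_k\nu_k-\sum\nu_i'$, it follows that

$$\begin{aligned}U\ge{}&\tfrac12(\nu|\nu)-\tfrac12\sum_kZ_k^2(\nu_k|\nu_k)-\tfrac12\sum_i(\nu_i'|\nu_i')\\&-\sum_iZ_{k(x_i)}w(x_i-R_{k(x_i)})+\sum_{i<j}\big[w_e(x_i-x_j)-(\nu_i'|\nu_j')\big].\end{aligned} \tag{4}$$

Since $G*\nu_i'\le C(1+s(x_i))^{2-n}$ everywhere, the electron self-energies can be absorbed in $V$. For the same reason the last bracket, which is nonnegative, is at least $w^\flat$.

Let $\phi_k=Z_kG*\nu_k$, $\phi=\max_k\phi_k$, and $\kappa=(n-2)|S^{n-1}|$. Completing the square gives

$$\tfrac12(\nu|\nu)\ge\int\phi\,d\nu-\frac1{2\kappa}\int|\nabla\phi|^2 .$$

Because $s(y)\le D_k+|y-R_k|$ for each $k$, we have $\alpha\phi\le C(1+s)^{2-n}$. As $s$ is 1-Lipschitz, the electron part of $\int\phi\,d\nu$ can also be absorbed in $V$.

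For the nuclear part, use

$$Z_k\int\phi\,d\nu_k\ge Z_k^2(\nu_k|\nu_k)=\kappa^{-1}\int|\nabla\phi_k|^2 .$$

Partition space into sets $S_k$ on which $\phi=\phi_k$. After the nuclear self-energies in (4) are subtracted, there remains at least $(2\kappa)^{-1}\sum_kJ_k$, where $J_k=\int_{S_k^c}|\nabla\phi_k|^2$.

Let $l$ be a nearest neighbour of $k$. On the shell $2L_k\le|y-R_k|\le3L_k$, both $|\nabla\phi_k|$ and $|\nabla\phi_l|$ exceed $c\alpha^{-1}L_k^{1-n}$. Every point lies outside $S_k$ or outside $S_l$, so $J_k+J_l\ge c\alpha^{-2}L_k^{2-n}$. Points that share a nearest neighbour subtend angles of at least $60^\circ$ there, so each $l$ occurs at most $C$ times. Summing over $k$ proves the lemma. ∎

For small $\alpha$, inequality (3) now follows from

$$H^\flat\ge\sum_kE(Z_k)-C\sum_kL_k^{2-n}, \tag{5}$$

which we proceed to prove.

### Cutting out the ions

For isolated $k$, choose $\chi_k$ equal to 1 on $B_k^1$ and supported in $B_k^2$. Complete these functions to a smooth partition $\chi_0^2+\sum\chi_k^2=1$. The localization error $|\nabla\chi_0|^2+\sum|\nabla\chi_k|^2$ can be taken to be at most $Cb_k^{-2}$ on $B_k^2\setminus B_k^1$, and it vanishes elsewhere.

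On the support of $\chi_0$ we have $V\le C(1+s)^{2-n}$. Also, $s(x)\ge\max(|x-R_k|,D_k/2)$ when $k=k(x)$. Since $n\ge4$,

$$\int(1+s)^{(2-n)(1+n/2)}\le C\sum_kL_k^{2-n-n(n-4)/2}\le C\sum_kL_k^{2-n}. \tag{6}$$

By the Lieb–Thirring inequality, the electrons localized by $\chi_0$ contribute at least $-C\sum L_k^{2-n}$.

**Four dimensions.** Drop $w^\flat$. The localization error is at most $C(1+s)^{-2}$ and can be added to $V$. In $B_k^2$ we are left with an operator bounded below by $-\Delta-|x-R_k|^{-2}-Cb_k^{-2}$, with Dirichlet conditions. Separation of variables shows that the Dirichlet operator $-\Delta-|x|^{-2}$ on the unit ball has eigenvalues $j^2$, where $j$ runs over the positive zeros of the Bessel functions of order $\sqrt{\ell(\ell+2)}$, $\ell=0,1,\dots$. These have finite multiplicity and tend to infinity. By scaling, each ball contributes at least $-Cb_k^{-2}$. This proves (5) for $n=4$.

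**Five or more dimensions.** It suffices to prove (5) in an arbitrarily large ball $\Omega$, containing all the $B_k^6$, with Dirichlet conditions. Since $V$ is bounded and the electrons are fermions, the energy in $\Omega$ has a minimum $E^\flat$ over all $N$, attained by a normalized eigenfunction $\psi$. If $N=0$ there is nothing to prove.

Otherwise, regard $\Psi(x)=\sqrt N\,\psi(x,\cdot)$ as a vector in the remaining variables, including all spins. The density is $\rho(x)=\|\Psi(x)\|^2$, and the eigenvalue equation reads

$$(-\Delta_x+A)\Psi=(V(x)-\alpha W_x)\Psi. \tag{7}$$

Here $W_x=\sum_{j\ge2}w^\flat(x,x_j)\ge0$. The operator $A=H^\flat_{N-1}-E^\flat$ is nonnegative and does not depend on $x$.

### How many electrons surround one nucleus?

**Lemma 2.** *The number $N_k$ of electrons in $B_k^5$ satisfies $\langle(1+N_k)^3\rangle_\psi\le C$.*

*Proof.* We use a localized form of the Benguria–Lieb multiplier argument [13]. Put $r=|x-R_k|$, $b=b_k$, and

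$$\theta=\min\big(1,(6-r/b)_+\big),\qquad \xi=r\theta^n,\qquad\zeta=\theta^{2n-2}.$$

Consider the one-body form

$$h[f]=\int|\nabla(\xi f)|^2-\int\big(|\nabla\xi|^2+V\xi^2\big)|f|^2 .$$

Hardy's constant is at least $9/4$. Apply his inequality to $8/9$ of the first term, and apply $|\nabla(\xi f)|^2\ge\frac12\xi^2|\nabla f|^2-|\nabla\xi|^2|f|^2$ to the rest. This gives

$$h[f]\ge\int\tfrac1{18}\xi^2|\nabla f|^2+\int\big(2\theta^{2n}-\tfrac{10}9|\nabla\xi|^2-V\xi^2\big)|f|^2 .$$

On $B_k^6$ we have $V\le C(1+r)^{2-n}$. For $r<5b$ the last bracket is therefore at least $\frac89-Cr^2(1+r)^{2-n}$. This exceeds $\zeta/2$ outside a fixed shell $0<r_1\le r\le r_2$. On that shell, and for $5b\le r<6b$, the bracket is at least $-C\zeta$.

Cover these two regions by Whitney cubes $Q$ of the punctured ball $0<r<6b$. These cubes have disjoint interiors, and their sides $\ell_Q$ are comparable to $\min(r,6b-r)$. On each cube, $\zeta$ and $\xi^2/\ell_Q^2$ are both comparable to a constant $\zeta_Q$. There are $O(2^{j(n-1)})$ of these cubes with $\theta\sim2^{-j}$, so $\sum\zeta_Q\le C$.

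The Neumann Laplacian of a unit cube has finitely many eigenvalues below any given $M$. By the exclusion principle, the kinetic energy of a fermionic state in $Q$ is thus at least $\ell_Q^{-2}(Mn_Q-C_M)$, where $n_Q$ is the expected number of particles in $Q$ (compare [14]). Taking $M$ large, we obtain on antisymmetric states

$$\sum_ih_i\ge\tfrac12\sum_i\zeta(x_i)-C. \tag{8}$$

Now let $\mathcal N=1+\sum_j\zeta(x_j)$ and $f_i=\xi(x_i)\mathcal N$. The eigenvalue equation gives

$$\langle f_i\psi,(H^\flat-E^\flat)f_i\psi\rangle=\Big\langle\sum_j|\nabla_jf_i|^2\Big\rangle_\psi .$$

The function $f_i\psi$ is antisymmetric in the electrons other than $i$. Since $A\ge0$ and $W\ge0$, the left side is at least $\langle f_i\psi,(-\Delta_i-V(x_i))f_i\psi\rangle$. On the right side, use

$$|\xi\nabla\xi\cdot\nabla\zeta|\le C\zeta,\qquad\xi^2\le Cb^2\zeta,\qquad|\nabla\zeta|^2\le Cb^{-2}\zeta .$$

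Summing over $i$ gives $\langle\mathcal N\psi,\sum_ih_i\,\mathcal N\psi\rangle\le C\langle\mathcal N^2\rangle$. Applying (8) to $\mathcal N\psi$ then gives $\langle\mathcal N^3\rangle\le C\langle\mathcal N^2\rangle$. Hölder's inequality and $1+N_k\le\mathcal N$ finish the proof. ∎

This also proves part (b) of Theorem 1. For a single nucleus in all of space, the hypothesis of (b) says that $A\ge0$. The argument above then works for every $b\ge1$, and $b\to\infty$ gives $N\le C$. If $Z\alpha<g_c$, or if $n=4$ and $Z\alpha=1$, every state with $N\ge1$ has strictly positive energy, while the spectrum for $N-1$ electrons starts at zero. So the hypothesis forces $n\ge5$ and $Z\ge g_c/\alpha$, which exceeds $2C$ for small $\alpha$.

### How many electrons lie between the nuclei?

**Lemma 3.** *Summing over isolated nuclei on the left and over all nuclei on the right,*

$$\sum_kb_k^{-2}\int_{B_k^2\setminus B_k^1}\rho\le C\sum_kL_k^{2-n}.$$

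The idea is that each ion is a source in (7), whose field may fall off as slowly as $r^{2-n}$. Adding these fields by the triangle inequality would give a bound that grows with $K$. Anticommutation lets us add them in quadrature, and $r^{4-2n}$ is integrable at infinity precisely when $n>4$.

*Proof.* **Step 1: sources add in quadrature.** For bounded, compactly supported $f$ we claim that

$$\Big\|\int fV\Psi\Big\|^2\le q\int|fV|^2,\qquad\Big\|\int fW_x\Psi\Big\|^2\le C\sum_{l\ \mathrm{isolated}}\sup_{B_l^2}|f|^2. \tag{9}$$

Fix one of the $q$ spin components, so that $\Psi(x)=a(x)\psi$ with $a$ the annihilation operator. The first bound follows from $\|\int fVa\|=\|fV\|_2$.

The second vector is $\sum_l\beta_l\psi$, where $\beta_l=\int_{B_l^2}f(x)W_xa(x)\,dx$. This operator is cubic in the creation and annihilation operators of $B_l^2$ alone. Hence $\beta_l$ anticommutes with $\beta_{l'}^*$ for $l\ne l'$. With $\beta=\sum\beta_l$,

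$$\|\beta\psi\|^2\le\langle\beta^*\beta+\beta\beta^*\rangle=\sum_l\big(\|\beta_l\psi\|^2+\|\beta_l^*\psi\|^2\big).$$

On states with $j$ electrons in $B_l^2$, the Cauchy–Schwarz inequality bounds the norm of $\beta_l$ by $j^{3/2}\|w_e\|_2\sup_{B_l^2}|f|$. Since $w_e\in L^2$ for $n\ge5$, Lemma 2 gives (9).

**Step 2: the density on an outer shell.** Fix an isolated $k$. Put $b=b_k$, $u=\sqrt\rho$, and $u_0=G*(1_{B_k^5}Vu)$. By Lemma 2, $u$ has bounded norm in $L^2(B_k^5)$, and so does $V$. Hence $\int_{B_k^5}Vu\le C$, and

$$b^{-n}\int_{B_k^4}u_0\le Cb^{2-n},\qquad\int_{B_k^2\setminus B_k^1}u_0^2\le Cb^{4-n}. \tag{10}$$

For the second bound, sources within $b/2$ of $R_k$ contribute at most $Cb^{2-n}$ pointwise. The other sources have $V\le Cb^{2-n}$, so by Young's inequality they contribute at most $Cb^{4-n}\le Cb^{2-n/2}$ in $L^2$ norm.

Let $p_t(y,x)\le(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$ be the heat kernel of $\Omega$. Equation (7) gives

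$$\Psi(y)=\int_0^\infty dt\;e^{-tA}\int p_t(y,x)\,(V(x)-\alpha W_x)\Psi(x)\,dx ,$$

and $\|e^{-tA}\|\le1$. Take $y\in B_k^4\setminus B_k^3$. The source $1_{B_k^5}V\Psi$ contributes at most $Cu_0(y)$ to $u(y)$. All other sources lie in $B_k^2$ or outside $B_k^5$. There $|x-y|\ge c(b+|x-R_k|)$, so

$$p_t(y,x)^2\le C\,t^{-n/2+1/4}\,e^{-cb^2/t}\,(b+|x-R_k|)^{-n-1/2}.$$

Write $R_{kl}=|R_k-R_l|$ and $\Sigma_k=\sum_l(b_k+R_{kl})^{-n-1/2}$, where the sum includes $l=k$. We have $V^2\le C\sum_l(1+|x-R_l|)^{4-2n}$ and $2n-4\ge n+1$. Splitting the $l$th integral at $|x-R_l|=(b+R_{kl})/2$ shows that

$$\int V^2\,(b+|x-R_k|)^{-n-1/2}\,dx\le C\Sigma_k .$$

Also, $|x-R_k|\ge\frac56R_{kl}$ on $B_l^2$. By (9), the other sources therefore contribute at most

$$C\,\Sigma_k^{1/2}\int_0^\infty t^{-n/4+1/8}e^{-cb^2/t}\,dt .$$

The integral converges because $n\ge5$. Thus

$$u\le Cu_0+Cb^{9/4-n/2}\,\Sigma_k^{1/2}\quad\text{on }B_k^4\setminus B_k^3. \tag{11}$$

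**Step 3: moving inward.** Since $A+\alpha W_x\ge0$, equation (7) and Kato's inequality give $-\Delta u\le Vu$ in the sense of distributions, as in [15]. Let $\eta$ be a smooth cutoff on the scale $b$, equal to 1 on $B_k^3$ and supported in $B_k^4$. Then

$$-\Delta(\eta u)\le\eta Vu-2\nabla\cdot(u\nabla\eta)+u\Delta\eta .$$

Convolving with $G$ gives $u\le Cu_0+Cb^{-n}\int_{B_k^4\setminus B_k^3}u$ on $B_k^2$. By (10) and (11),

$$b_k^{-2}\int_{B_k^2\setminus B_k^1}\rho\le Cb_k^{2-n}+Cb_k^{5/2}\,\Sigma_k. \tag{12}$$

**Step 4: summing over nuclei.** For any nucleus $j$,

$$\sum_{l\ne j,\ l\ \mathrm{isolated}}L_l^n\,R_{jl}^{-n-1/2}\le C\int_{|x|\ge L_j/4}|x|^{-n-1/2}dx\le CL_j^{-1/2}, \tag{13}$$

because the balls $B_l^6$ are disjoint and $|x-R_j|$ is comparable to $R_{jl}$ on $B_l^6$.

The diagonal terms of $\sum_kb_k^{5/2}\Sigma_k$ are $b_k^{2-n}$. The other terms are at most $CL_k^{5/2}R_{kl}^{-n-1/2}$, and we distinguish two cases.

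- If $L_l\ge L_k$, then $l$ is isolated and $L_k^{5/2}\le L_k^{5/2-n}L_l^n$. Summing over $l$ with (13) gives $CL_k^{2-n}$.
- If $L_l<L_k$, then $L_k^{5/2}\le L_l^{5/2-n}L_k^n$. Summing over $k$ with (13) gives $CL_l^{2-n}$.

Together with (12), this proves the lemma. ∎

### Completing the proof

For each assignment $\pi$ of labels to the electrons, put $\psi_\pi=\psi\prod_i\chi_{\pi(i)}(x_i)$. Then $\sum_\pi\|\psi_\pi\|^2=1$. The IMS localization formula and Lemma 3 give

$$E^\flat\ge\sum_\pi\langle\psi_\pi,H^\flat\psi_\pi\rangle-C\sum_kL_k^{2-n}.$$

Discard the repulsion $w^\flat$ except between electrons that have the same label $k\ne0$. The electrons labelled 0 were dealt with in (6).

The electrons labelled $k$ are antisymmetric among themselves, and there are at most $N_k$ of them. Their one-body and pair potentials differ from those of the free ion by at most $CL_k^{2-n}$. Summed over $\pi$, their energy is therefore at least $E(Z_k)-CL_k^{2-n}\langle N_k^2\rangle$, and Lemma 2 bounds $\langle N_k^2\rangle$.

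For the nuclei that are not isolated, we use $E(Z_k)\le0$. This proves (5), and with it Theorem 1. ∎

*Remark.* If $n\ge5$ and the nuclei have hard cores, so that $D_k\ge1$, the condition $w\le v$ can be dropped. It was used only in (4), for nuclei other than the nearest. At most $C$ of these lie within distance 1 of an electron, and if any does then $s<1$, so the excess is absorbed in $V$. Theorem 1 then holds for every bounded attractive core.

## IV. CAN ANYTHING LAST AT POSITIVE ENERGY?

Positivity of $H$ does not by itself exclude bound states embedded in the continuum. We now let the nuclei move, with masses $M_k$ in units of the electron mass, and write $H=T+\alpha U$ with $T$ the total kinetic energy. Take $\alpha_0$ from Theorem 1 with $g=g_c$, and define

$$\lambda=\max\Big(\frac\alpha{\alpha_0},\ \max_k\frac{Z_k\alpha}{g_c}\Big).$$

The theorem, applied with $\alpha/\lambda$ in place of $\alpha$, gives

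$$\lambda T+\alpha U\ge0,\qquad H\ge(1-\lambda)T. \tag{14}$$

**Corollary.** *If the potentials are smooth and $\lambda<1$, then no system of two or more particles has a bound state at any energy, and every state separates asymptotically into free electrons and bare nuclei.*

*Proof.* Inequality (14) persists when the centre-of-mass motion is removed, and it excludes eigenvalues $\le0$ for every subsystem. Froese and Herbst [16] proved that there are no positive eigenvalues when the pair potentials are smooth and they and their virials $x\cdot\nabla w$ vanish at infinity. Asymptotic completeness [17] holds for smooth pair potentials whose $j$th derivatives are $O(r^{-\sigma-j})$ with $\sigma>1$. It states that the dynamics decomposes into freely moving bound clusters. Here the only such clusters are single particles. ∎

The corollary gives no time scale. To obtain one, we leave the repulsions unmodified, $w_e=w_n=G$, which preserves (14). We also assume that $w$ is $C^1$ and that $r^{n-2}w(r)$ is nondecreasing, as it is for a smeared positive charge. Let $I=\sum|x_i|^2+\sum M_k|R_k|^2$.

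**Theorem 2.** *Under these assumptions, let $\lambda<2/(n-2)$ and $\gamma=(2-(n-2)\lambda)/(1-\lambda)$. Take any initial state with finite energy $\mathcal E$ and finite $\langle I\rangle$, and put $t_0=(\langle I\rangle/\mathcal E)^{1/2}$. Then for $t\ge0$ the electron density satisfies*

$$\int\rho_t^{1+2/n}\le\frac{C\,\mathcal E}{(1-\lambda)^2}\Big(1+\frac t{t_0}\Big)^{-\gamma},$$

*with $C$ depending only on $n$ and $q$. The same bound holds for $\langle|x_i-R_k|^{-2}\rangle_t$, for every $i$ and $k$.*

For $n=4$ this covers all $\lambda<1$ and gives $\gamma=2$, the exponent of free expansion.

*Proof.* We use the pseudoconformal identity of Ginibre and Velo [18]. Let $X,P$ be the mass-weighted positions and momenta, so that $I=X^2$ and $T=P^2$, and put $S=\operatorname{Re}\langle X\cdot P\rangle$. The virial identities are

$$\frac{d\langle I\rangle}{dt}=4S,\qquad\frac{dS}{dt}=\langle2T-\alpha X\cdot\nabla U\rangle .$$

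They hold for the states considered, because dilations preserve the form domain of $H$ and the dilated form is differentiable on it.

Put $\tau=t+t_0$ and $\tilde\psi=e^{-iI/4\tau}\psi_t$. This state has the same position distribution as $\psi_t$, and its energy is $\tilde{\mathcal E}=\mathcal E-S/\tau+\langle I\rangle/4\tau^2$. Differentiation gives

$$\frac{d\tilde{\mathcal E}}{dt}=-\frac1\tau\langle2T-\alpha X\cdot\nabla U\rangle_{\tilde\psi}.$$

Our assumptions give $-X\cdot\nabla U\ge(n-2)U$. By (14),

$$2T+(n-2)\alpha U-\gamma H=\frac{n-4}{1-\lambda}(\lambda T+\alpha U)\ge0 .$$

Hence $\tau^\gamma\tilde{\mathcal E}$ is nonincreasing. Initially $S^2\le\langle I\rangle\mathcal E/(1-\lambda)$, so $\tilde{\mathcal E}(0)\le3\mathcal E/(1-\lambda)$. Finally, $\langle T\rangle_{\tilde\psi}\le\tilde{\mathcal E}/(1-\lambda)$. The Lieb–Thirring and Hardy inequalities, applied to $\tilde\psi$, give the two bounds. ∎

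## V. DISCUSSION

For a small electron charge, the instability argument of [1] thus extends from two bodies to any number, and survives short-distance corrections.

- **$n\ge4$, below the one-electron threshold:** nothing is bound, and this threshold is sharp.
- **$n\ge5$, above the threshold:** there are ions holding a bounded number of electrons, but no neutral atoms. No molecule or crystal is stable against separation into ions.
- **$n=4$, point charges:** matter has nonnegative energy up to the charge at which a single atom collapses.

These results have limits. We have not evaluated $\alpha_0$, and it depends on the chosen upper bound $g$ for $Z\alpha$. The nuclei that bind electrons in Theorem 1 are consequently highly charged, and the example in Sec. II shows that some such restriction cannot be avoided. Above the threshold we treat the nuclei as fixed, and we do not exclude metastable molecules. The case $n=4$ with a core and $Z\alpha>1$ remains open. Gravity, relativity and extended objects such as strings lie outside the model. A chemistry in more than three dimensions would have to exploit one of these openings.
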